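\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\wtO}{\widetilde{O}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\nnz}{nnz}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\diag}{diag}

\title{Single-Exponential Algorithms for $\ell_p$ Subspace Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

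\begin{document}
\maketitle

\begin{abstract}
We determine how the time needed for $\ell_p$ subspace approximation depends on
the dimension of the subspace. The input is a matrix $A\in\R^{n\times d}$, and
the task is to find a $k$-dimensional subspace that minimizes, within a factor
$1+\eps$, the sum of the $p$th powers of its distances to the rows of $A$.
Shyamalkumar and Varadarajan (SODA 2007)~\cite{SV12} achieved time
$nd\cdot2^{\wtO_p(k^2/\eps)}$, and to our knowledge no later algorithm has an
exponent subquadratic in $k$. For every fixed $p\ge1$, $p\ne2$, we achieve time
\[
 \wtO_p(\nnz(A)+d^\omega)+2^{O_p((k/\eps)\log(1/\eps))}.
\]
We also prove that, under the Gap Exponential Time Hypothesis, time
$2^{\Omega_p(k)}$ is necessary for a constant $\eps$. The linear dependence of
the exponent on $k$ is therefore optimal.

The two sides of $p=2$ need different algorithms. For $p<2$, a random walk on
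positive definite matrices finds row weights for which one singular value
decomposition gives a near-optimal subspace. The walk also handles the Huber
loss and gives a faster approximation scheme for projective clustering. For
$p>2$, we show that local search succeeds once $O_p(1/\eps)$ normal vectors of
an optimal subspace have been guessed, each from a known space of dimension
$k+1$.
\end{abstract}

\section{Introduction}

Fitting a low-dimensional subspace to a set of points is a central task in data
analysis. Let $A\in\R^{n\times d}$ have rows $a_1^\top,\dots,a_n^\top$, and let
$p\ge1$. The $\ell_p$ subspace approximation problem asks for a linear subspace
attaining
\[
 \OPT:=\min_{\dim F\le k}\cost_A(F),
 \qquad
 \cost_A(F):=\sum_{i=1}^n\dist(a_i,F)^p,
\]
where distances are Euclidean. The singular value decomposition (SVD) solves the
case $p=2$. Smaller exponents give fits that resist outliers, and larger ones
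force the subspace to serve all points more evenly. For $p\ne2$ the problem is
NP-hard~\cite{GRSW12,CW15}, so one looks for approximation schemes whose running
time is exponential only in $k$ and $1/\eps$.

Such schemes usually shrink the input and then search the reduced instance. The
first step is now well understood. Woodruff and Yasuda~\cite{WY25} compute, in
nearly input-sparsity time, a weighted subset of $\poly(k/\eps)$ rows that
preserves the cost of every subspace. Lin, Mirrokni, and Woodruff~\cite{LMW26}
reduced the size of this \emph{strong coreset} to
$\wtO_p(k^{\max\{1,p/2\}}\eps^{-2})$.

The second step dominates the running time and has not improved in the same way.
Shyamalkumar and Varadarajan~\cite{SV12} obtained time
\[
 nd\cdot2^{O((pk^2/\eps)\log^2(k/\eps))}.
\]
Later algorithms lowered the dependence on $n$ and $d$, with an exponent stated
as $\poly(k/\eps)$~\cite{FMSW10,FL11,CW15}. There is a geometric reason for the
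$k^2$. Even in $\R^{2k}$, a net of constant accuracy for the $k$-dimensional
subspaces has $2^{\Omega(k^2)}$ elements. Thus no reduction of $n$ and $d$ can
make a search over all subspaces single-exponential.

\begin{quote}
\emph{Can a $(1+\eps)$-approximate subspace be found in time
$2^{O_\eps(k)}\poly(nd)$, and is exponential time in $k$ necessary?}
\end{quote}

\subsection{Related work}

Data reduction for subspace approximation was developed through adaptive
sampling~\cite{DRVW06,DV07}, sketching~\cite{FMSW10,CW15}, and
coresets~\cite{FL11,SW18,WY25,LMW26}. Bhaskara, Mahabadi, Pittu, Vakilian, and
Woodruff~\cite{BMP25} combine coresets with guessing to handle constrained
versions in time exponential in $\poly(k/\eps)$. For $p>2$, a convex relaxation
gives a constant-factor approximation in polynomial time~\cite{DTV11}, and for
hyperplanes this constant is optimal unless $\mathsf P=\mathsf{NP}$~\cite{GRSW12}.
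For $p<2$, Clarkson and Woodruff~\cite{CW15} proved NP-hardness of a
$1+1/\poly(d)$ approximation; see~\cite{Bha26} for recent hardness of the
related $\ell_1$--$\ell_2$ distortion problem. Entrywise $\ell_p$ low-rank
approximation~\cite{BBB19,ABH26} has a different objective and is not treated
here.

Our proofs use several established ideas. The reweighted least-squares step is
classical, and Lerman and Maunu~\cite{LM18} study its iteration for subspaces.
Rank-one updates analyzed through the log-determinant divergence come from
metric learning~\cite{DKJ07}. Our initialization is a soft form of adaptive
sampling~\cite{DRVW06,DV07}. Restarting a short random walk exponentially many
times goes back to Sch\"oning's algorithm for satisfiability~\cite{Sch99}.
Finally, we average second-order optimality conditions as in the analysis of
low-rank semidefinite programming~\cite{BM03,MMMO17}.

\subsection{Our results}

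We answer both parts of the question affirmatively, the second under a standard
hypothesis. Throughout, $1\le k<d$ and $\eps\in(0,1/2)$.

\begin{theorem}[Approximation scheme for $1\le p<2$]\label{thm:small}
Fix $1\le p<2$. A randomized algorithm finds, with probability at least $2/3$, a
subspace $F$ of dimension at most $k$ with $\cost_A(F)\le(1+\eps)\OPT$ in time
\[
 \wtO_p(\nnz(A)+d^\omega)+2^{O_p((k/\eps)\log(1/\eps))}.
\]
For fixed $0<p<1$, and for the Huber loss, the same guarantee holds with time
$2^{O((k/\eps)\log(1/\eps))}\poly(nd)$.
\end{theorem}

For $p>2$, strong coresets need about $k^{p/2}$ rows~\cite{LWW21}. The exponent
of the running time is nevertheless linear in $k$.

\begin{theorem}[Approximation scheme for $p>2$]\label{thm:large}
Fix $p>2$. A randomized algorithm finds, with probability at least $2/3$, a
subspace $F$ of dimension at most $k$ with $\cost_A(F)\le(1+\eps)\OPT$ in time
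\[
 \wtO_p(\nnz(A)+d^\omega)+2^{O_p((k/\eps)\log(1/\eps))}.
\]
\end{theorem}

Neither exponent contains a factor $\log k$. For small constant $\eps$, both are
optimal up to a constant factor.

\begin{theorem}[Lower bound]\label{thm:lower}
Assume the randomized Gap Exponential Time Hypothesis. For every $p\ge1$ with
$p\ne2$, there are $\eps_p,c_p>0$ such that no randomized algorithm finds a
$(1+\eps_p)$-approximate subspace in time $2^{c_pk}\poly(nd)$.
\end{theorem}

In \emph{projective clustering}, one chooses $s$ subspaces of dimension at most
$k$ to minimize $\sum_i\min_c\dist(a_i,F_c)^p$. Deshpande, Rademacher, Vempala,
and Wang~\cite{DRVW06} gave a scheme for $p=2$ with time
$d(n/\eps)^{O(sk^3/\eps)}$. Faster algorithms are known when the coordinates are
small integers~\cite{VX12}. For arbitrary real inputs, we make the exponent of
$n$ linear in $sk$ and independent of $\eps$.

\begin{theorem}[Projective clustering]\label{thm:cluster}
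Fix $p\ge1$. A randomized algorithm finds, with probability at least $2/3$, a
$(1+\eps)$-approximate projective clustering in time
\[
 n^{O_p(sk)}\cdot2^{O_p(sk\eps^{-2}\log(2s)\log(1/\eps))}\cdot\poly(d).
\]
\end{theorem}

\subsection{Technical overview}

\paragraph{The case $1\le p<2$.}
The cost is concave in the squared distances. Hence, if we knew the distances
$d_i$ to an optimal subspace, an SVD with row weights $d_i^{p-2}$ would return
an optimal subspace. The loss from inexact weights is of second order, so an
average relative error of $\sqrt\eps$ is enough. This suggests guessing a weight
for each row of the coreset of~\cite{LMW26}, which leads to an exponent of about
$k\eps^{-2}$ times a power of $\log(k/\eps)$. We show that fewer guesses suffice.

We estimate $d_i^2$ by $a_i^\top Xa_i$ for a positive definite matrix $X$. The
true values come from a projector of corank $k$. After a suitable
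initialization, a slightly smoothed version of this projector is at
log-determinant divergence $O(k\log(1/\eps))$ from $X$, whatever $d$ is. If some
estimate has relative error $\gamma$, a rank-one update in the right direction
lowers the divergence by about $\gamma^2$. The algorithm does not know the right
direction and chooses it at random. While the estimates are inaccurate, the
quantity $\exp(-\lambda\cdot\text{divergence})$ still doubles in expectation,
for $\lambda=O(\gamma^{-2})$. This quantity never exceeds one. With
$\gamma=\sqrt\eps$, it follows that the walk reaches accurate estimates with
probability $2^{-O((k/\eps)\log(1/\eps))}$.

\paragraph{The case $p>2$.}
Now the cost is convex in the squared distances, and the SVD can fail even with
the exact weights. We use local search instead. At a local minimum $F$, let $M$
be the reweighted covariance matrix and let $\beta$ be its least eigenvalue on
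$F$. Summing the second-order conditions shows that $F$ is within an additive
$O_p(\beta)$ of the optimum. If the error exceeds $\eps\OPT$, then $M$ is at
least $\Omega_p(\eps\OPT)$ on a known space $W$ of dimension $k+1$.

By counting dimensions, $W$ contains a unit vector orthogonal to the optimal
subspace. We guess this vector, using $O(k\log(1/\eps))$ bits, and restrict the
search to subspaces orthogonal to it. The guessed vectors are mutually
orthogonal, and we prove that each accounts for an $\Omega_p(\eps)$ fraction of
the optimal cost. Thus there are $O_p(1/\eps)$ guesses.

\paragraph{The lower bound.}
We reduce from Max-Cut on bounded-degree graphs with $N$ vertices, keeping
$k\le N$. For $p>2$, convexity forces the normal of a good hyperplane to be
close to a sign vector. For $p<2$, concavity forces a good subspace to choose
one of two lines in most of $N$ orthogonal planes.

\subsection{Open problems}

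Theorem~\ref{thm:lower} concerns constant $\eps$, and we do not prove that the
factor $\eps^{-1}\log(1/\eps)$ in the exponent is needed. Finding the right joint
dependence on $k$ and $\eps$ is the main question left open. We also do not know
whether the factor $n^{O(sk)}$ in Theorem~\ref{thm:cluster} can be replaced by
$f(s,k)\poly(n)$ for arbitrary real inputs.

\paragraph{Organization.}
Section~\ref{sec:prelim} reduces the algorithmic theorems to polynomial-time
trials and introduces the divergence. Section~\ref{sec:walk} treats $p<2$.
Sections~\ref{sec:local} and~\ref{sec:guess} treat $p>2$.
Sections~\ref{sec:cluster} and~\ref{sec:lower} prove
Theorems~\ref{thm:cluster} and~\ref{thm:lower}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and model}

We write $P_U$ for the orthogonal projector onto a subspace $U$, $\nnz(A)$ for
the number of nonzero entries of $A$, and $\omega$ for the matrix multiplication
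exponent. Unmarked norms are Euclidean for vectors and spectral for matrices.
Logarithms are natural, $t_+=\max\{t,0\}$, and $\wtO$ hides logarithmic factors.
Constants and degrees of polynomials may depend on $p$, or on the parameter $q$
below.

As is customary for this problem, we count arithmetic operations over the reals
and treat eigendecomposition as an exact polynomial-time primitive. We delete
zero rows and assume that $A$ has rank greater than $k$, since otherwise its row
span has cost zero. It suffices to consider subspaces of dimension exactly $k$.
We prove guarantees of the form $1+O(\eps)$ for sufficiently small $\eps$; the
theorems follow by rescaling $\eps$.

\subsection{Subquadratic losses}

For a function $\psi$, consider the objective $\sum_i\psi(\dist(a_i,F)^2)$. We
keep the notation $\cost_A$ and $\OPT$ for it.

\begin{definition}[Subquadratic loss]
Let $q\in(0,1]$. A continuous function $\psi\colon[0,\infty)\to[0,\infty)$ with
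$\psi(0)=0$ is \emph{$q$-subquadratic} if, on $(0,\infty)$, it has a positive
nonincreasing derivative, $t\psi'(t)$ is nondecreasing, and
$t\psi'(t)\ge q\psi(t)$.
\end{definition}

The function $t^{p/2}$ qualifies for $0<p\le2$, with $q=p/2$. The Huber loss
corresponds to $\psi(t)=t$ for $t\le1$ and $\psi(t)=2\sqrt t-1$ for $t>1$, and
qualifies with $q=1/2$. Rescaling the argument or the value preserves the
definition.

\begin{lemma}\label{lem:loss}
A $q$-subquadratic $\psi$ is subadditive. For $t>0$, $\theta\in[0,1]$, and
$\rho\ge0$, it satisfies $t\psi'(t)\le\psi(t)$ and
\begin{gather}
 \theta\psi(t)\le\psi(\theta t)\le\theta^q\psi(t),\label{eq:growth}\\
 \psi(t)+t\psi'(t)(\rho-1)\le\psi(\rho t)+4(\rho-1)^2\psi(t).\label{eq:tangent}
\end{gather}
\end{lemma}

\begin{proof}
Concavity and $\psi(0)=0$ give subadditivity, $t\psi'(t)\le\psi(t)$, and the
first inequality in~\eqref{eq:growth}. The second holds because $t^{-q}\psi(t)$
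is nondecreasing. If $\rho<1/2$, the left side of~\eqref{eq:tangent} is at most
$\psi(t)\le4(\rho-1)^2\psi(t)$. If $\rho\ge1/2$, convexity of
$u\mapsto\psi(e^ut)$ gives $\psi(\rho t)\ge\psi(t)+t\psi'(t)\log\rho$. Now use
$\rho-1-\log\rho\le(\rho-1)^2/\rho\le2(\rho-1)^2$.
\end{proof}

\subsection{Coresets and repeated trials}

\begin{theorem}[Strong coresets~\cite{WY25}; see also~\cite{LMW26}]\label{thm:coreset}
Fix $p\ge1$ with $p\ne2$. In time $\wtO_p(\nnz(A)+d^\omega)$ one can compute a
matrix $A_0$ of $\poly(k/\eps)$ rescaled rows of $A$ such that, with probability
at least $5/6$, every $F$ of dimension at most $k$ satisfies
$|\cost_{A_0}(F)-\cost_A(F)|\le\eps\cost_A(F)$.
\end{theorem}

Let $\psi$ be subquadratic or equal to $t^{p/2}$. Call an instance
\emph{normalized} if $\psi(1)=1$ and $1/2\le\OPT\le1$. A \emph{trial} is a
randomized procedure that runs in time $\poly(nd/\eps)$ and outputs a list of
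$k$-dimensional subspaces. It \emph{succeeds} if one of them has cost at most
$\OPT+O(\eps)$.

\begin{lemma}[From trials to algorithms]\label{lem:trial}
Suppose that a trial succeeds with probability at least $\varrho$ on every
normalized instance. Then a $(1+O(\eps))$-approximation can be found with
probability $5/6$ in time $\poly(nd/\eps)/\varrho$. If $\psi(t)=t^{p/2}$ with
$p\ge1$ and $p\ne2$, it can be found with probability $2/3$ in time
$\wtO_p(\nnz(A)+d^\omega)+\poly(k/\eps)/\varrho$.
\end{lemma}

\begin{proof}
Let $\sigma^2$ be the optimal sum of squared distances, computed by the SVD.
Then $\psi(\sigma^2/n)\le\OPT\le n\psi(\sigma^2)$. The growth of $\psi$ lies
between two fixed positive powers. Hence an explicit geometric sequence of
$O(\log n)$ numbers contains a $\Delta$ with $\OPT\le\psi(\Delta^2)\le2\OPT$.
Replacing $A$ by $A/\Delta$ and $\psi(t)$ by $\psi(\Delta^2t)/\psi(\Delta^2)$
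normalizes the instance. For each candidate $\Delta$, run $\lceil2/\varrho\rceil$
trials, stopping any that exceeds its time bound, and return the best subspace.

For the second claim, apply this to the matrix $A_0$ of
Theorem~\ref{thm:coreset}, which has $n_0=\poly(k/\eps)$ rows. Projecting a
subspace onto the row span of $A_0$ does not increase its distance to any row,
so we may work in that span. Changing coordinates takes
$O(dn_0^2)\le O(d^2+n_0^4)$ operations.
\end{proof}

\subsection{The log-determinant divergence}

For positive definite $d\times d$ matrices $X$ and $Y$, let
\[
 D(Y,X)=\tr(X^{-1}Y)-\log\det(X^{-1}Y)-d.
\]
This is the sum of $\mu-1-\log\mu$ over the eigenvalues $\mu$ of $X^{-1}Y$, so
it is nonnegative. For $a\ne0$ and $\eta>-1$, define the positive definite
matrix
\[
 X[a,\eta]=\Bigl(X^{-1}+\eta\,\frac{aa^\top}{a^\top Xa}\Bigr)^{-1}.
\]
The update multiplies $\det X^{-1}$ by $1+\eta$. Therefore
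\begin{equation}\label{eq:update}
 D(Y,X)-D(Y,X[a,\eta])=\log(1+\eta)-\eta\,\frac{a^\top Ya}{a^\top Xa}.
\end{equation}
For an orthogonal projector $Q$, put $\tau_Q(X)=\tr((X^{-1}-I)Q)$.

\begin{lemma}[Divergence of a smoothed projector]\label{lem:target}
Let $0\prec X\preceq I$, let $Q$ be an orthogonal projector of rank $d-k$, and
let $Y=(1-\theta)Q+\theta X$ with $0<\theta<1$. Then
\[
 D(Y,X)\le k\log(1/\theta)+\tau_Q(X).
\]
\end{lemma}

\begin{proof}
The matrix $X^{-1}Q$ has $k$ zero eigenvalues. The others are the eigenvalues of
$QX^{-1}Q$ on the range of $Q$. They have the form $1+t_l$ with $t_l\ge0$ and
$\sum_lt_l=\tau_Q(X)$. Thus $X^{-1}Y$ has the eigenvalue $\theta$ with
multiplicity $k$, and the eigenvalues $1+(1-\theta)t_l$. Each of the former
contributes at most $\log(1/\theta)$ to $D(Y,X)$, and each of the latter at most
$t_l$.
\end{proof}

\section{A Random Walk for \texorpdfstring{$1\le p<2$}{1 <= p < 2}}\label{sec:walk}

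\subsection{The walk}

We define the walk on $s$-tuples of matrices, as needed in
Section~\ref{sec:cluster}. Theorem~\ref{thm:small} uses only $s=1$ and $m=2$.

Fix $m\ge2$ and $0<\gamma\le1/2$. A \emph{state} is a tuple $(X_1,\dots,X_s)$ of
positive definite matrices. Fix any rule that assigns to each state a
probability distribution $\pi$ on $[n]$. One step draws $i$ from $\pi$, a
uniform $c\in[s]$, and a uniform sign, independently, and performs
\[
 X_c\gets X_c[a_i,\pm\gamma/4].
\]
Let $Y_1,\dots,Y_s$ be positive definite \emph{targets}. They appear only in the
analysis. A state is \emph{accurate} if
\[
 \sum_i\pi_iz_i^m\le\gamma^m,
 \qquad\text{where}\quad
 z_i=\max_{c\in[s]}\Bigl|\frac{a_i^\top Y_ca_i}{a_i^\top X_ca_i}-1\Bigr|.
\]

\begin{proposition}[Hitting probability]\label{prop:walk}
Suppose that $\sum_cD(Y_c,X_c)\le H$ at the initial state, and let
$\lambda=16(m+\log s)\gamma^{-2}$. With probability at least
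$\frac12e^{-\lambda H}$, the walk visits an accurate state within
$T=\lceil2\lambda H\rceil+1$ steps.
\end{proposition}

\begin{proof}
Let $D_t=\sum_cD(Y_c,X_c)$ at time $t$, and put $h=\gamma/4$. Condition on an
inaccurate state at time $t$. We have $\log(1+\eta)\ge\eta-\eta^2$ for
$|\eta|\le1/2$. Hence, by~\eqref{eq:update}, for each $i$ one of the $2s$
choices of $c$ and the sign gives $D_t-D_{t+1}\ge hz_i-h^2$. Discarding the
other choices,
\[
 \E\,e^{\lambda(D_t-D_{t+1})}\ge\frac{e^{-\lambda h^2}}{2s}\sum_i\pi_ie^{\lambda hz_i}.
\]
Let $u_0=\lambda h\gamma/2=2(m+\log s)$. Since $u^{-m}e^u$ increases for
$u\ge m$, every $u\ge0$ satisfies $e^u\ge e^{u_0}((u/u_0)^m-1)$. The state is
inaccurate, so $\sum_i\pi_ie^{\lambda hz_i}\ge e^{u_0}(2^m-1)\ge3e^{u_0}$. As
$\lambda h^2=m+\log s$, we obtain
\begin{equation}\label{eq:double}
 \E\,e^{\lambda(D_t-D_{t+1})}\ge\tfrac32e^m\ge2.
\end{equation}

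Let $p_t$ be the probability that the first accurate state occurs at time $t$.
Let $Z_t$ be the expectation of $e^{-\lambda D_t}$ times the indicator that no
state up to time $t$ is accurate. Because $e^{-\lambda D_t}\le1$,
inequality~\eqref{eq:double} gives $Z_{t+1}+p_{t+1}\ge2Z_t$. Also
$Z_0+p_0\ge e^{-\lambda H}$. Iterating,
\[
 e^{-\lambda H}\le\sum_{t=0}^T2^{-t}p_t+2^{-T}Z_T
 \le\sum_{t=0}^Tp_t+\tfrac12e^{-\lambda H}.\qedhere
\]
\end{proof}

\subsection{The initial state}

For the rest of this section, $\psi$ is $q$-subquadratic and the instance is
normalized. Let $Q$ project onto the orthogonal complement of an optimal
subspace. Define
\begin{equation}\label{eq:phi}
 \Phi(X)=\sum_i\psi(a_i^\top Xa_i),
 \qquad
 \pi_i=\frac{\psi(a_i^\top Xa_i)}{\Phi(X)}.
\end{equation}
Thus $\Phi(Q)=\OPT\le1$. Lemma~\ref{lem:loss} gives
\begin{equation}\label{eq:smoothed}
 \Phi((1-\theta)Q+\theta X)\le\OPT+\theta^q\Phi(X).
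\end{equation}
To use Lemma~\ref{lem:target} with $\theta=\poly(\eps)$, we therefore need a
matrix with $\Phi(X)=O(1)$ and $\tau_Q(X)=O(k)$.

\begin{lemma}[Initialization]\label{lem:init}
There is a constant $C_q\ge1$ and a polynomial-time procedure that, with
probability at least $e^{-k}$, returns $0\prec X\preceq I$ with $\Phi(X)\le C_q$
and $\tau_Q(X)\le2k$.
\end{lemma}

\begin{proof}
Choose an integer $j_0\ge12$ with $\sum_{j\ge j_0}6jq^{-1}2^{-j/4}\le1/2$, and
let $C_q=2^{j_0}$. Start from $X=(I+A^\top A)^{-1}$. While $\Phi(X)>C_q$, draw
$i$ from $\pi$ and set $X\gets X[a_i,1]$.

Initially $a_i^\top Xa_i\le1$ for all $i$, so $\Phi(X)\le n$. Since
$\Phi(Q)\le\psi(1)$, every $a_i^\top Qa_i$ is at most one. Hence,
by~\eqref{eq:growth}, initially $\tau_Q(X)=\sum_ia_i^\top Qa_i\le\Phi(Q)\le1$.
Each update decreases $X$ in the semidefinite order, so $\Phi(X)$ never
increases.

For $j\ge j_0$, let \emph{stage $j$} consist of the steps taken while
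$2^j<\Phi(X)\le2^{j+1}$. Let $X^{(j)}$ be the matrix at the start of the stage,
and set
\[
 \theta_j=2^{-j/(2q)},\qquad Y_j=(1-\theta_j)Q+\theta_jX^{(j)}.
\]
By~\eqref{eq:smoothed}, $\Phi(Y_j)\le3\cdot2^{j/2}$. Call a step of stage $j$
\emph{lucky} if $a_i^\top Y_ja_i\le2^{-j/4}a_i^\top Xa_i$. An unlucky index has
$\psi(a_i^\top Xa_i)\le2^{j/4}\psi(a_i^\top Y_ja_i)$ by~\eqref{eq:growth}. So,
given the past, a step is unlucky with probability at most
\[
 2^{j/4}\Phi(Y_j)/\Phi(X)\le3\cdot2^{-j/4}<1/2.
\]

By~\eqref{eq:update}, a lucky step decreases $D(Y_j,X)$ by at least
$\log2-2^{-j/4}\ge1/2$. Since $Q\preceq2Y_j$, it increases $\tau_Q(X)$ by at
most $2\cdot2^{-j/4}$. If $\tau_Q(X^{(j)})\le2k$, then Lemma~\ref{lem:target}
gives $D(Y_j,X^{(j)})\le kj/q$. A lucky step is possible as long as the stage
lasts, so the stage must end after at most $N_j=2kj/q$ consecutive lucky steps.
By induction over the stages, as long as all steps are lucky,
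\[
 \tau_Q(X)\le1+\sum_{j\ge j_0}2N_j2^{-j/4}\le2k.
\]
All steps are lucky with probability at least
\[
 \prod_{j\ge j_0}(1-3\cdot2^{-j/4})^{N_j}
 \ge\exp\Bigl(-6\sum_{j\ge j_0}N_j2^{-j/4}\Bigr)\ge e^{-k}.
\]
In that event there are $O(k\log^2n)$ steps, and we stop the procedure after
this many steps in any case.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:small}}

A trial computes $X_0$ by Lemma~\ref{lem:init}. It then runs the walk from $X_0$
with $s=1$, $m=2$, $\gamma=\sqrt\eps$, and the distribution~\eqref{eq:phi}. For
each visited state $X$, it sets $t_i=a_i^\top Xa_i$ and lists a top
$k$-dimensional eigenspace $F_X$ of
\[
 \sum_i\psi'(t_i)\,a_ia_i^\top.
\]
Thus $F_X$ minimizes $\sum_i\psi'(t_i)\dist(a_i,F)^2$ over $k$-dimensional $F$.

Condition on the success of Lemma~\ref{lem:init}. Take the target
$Y=(1-\theta)Q+\theta X_0$ with $\theta=(\eps/C_q)^{1/q}\le\eps$.
By~\eqref{eq:smoothed} and Lemma~\ref{lem:target},
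\[
 \Phi(Y)\le\OPT+\eps,\qquad D(Y,X_0)=O(k\log(1/\eps)).
\]
By Proposition~\ref{prop:walk}, a walk of $O((k/\eps)\log(1/\eps))$ steps visits
an accurate state $X$ with probability $2^{-O((k/\eps)\log(1/\eps))}$. At this
state put $\rho_i=a_i^\top Ya_i/t_i$, so that
$\sum_i\psi(t_i)(\rho_i-1)^2\le\eps\Phi(X)$. Then
\begin{align*}
 \cost_A(F_X)
 &\le\sum_i\bigl[\psi(t_i)+\psi'(t_i)(a_i^\top Qa_i-t_i)\bigr]\\
 &\le\frac1{1-\theta}\sum_i\bigl[\psi(t_i)+t_i\psi'(t_i)(\rho_i-1)\bigr]
 \le\frac{\Phi(Y)+4\eps\Phi(X)}{1-\theta}.
\end{align*}
The first inequality uses concavity and the optimality of $F_X$. The second uses
$Q\preceq Y/(1-\theta)$ and $\psi(t_i)\ge t_i\psi'(t_i)$. The third
is~\eqref{eq:tangent}. Finally, \eqref{eq:growth} and Cauchy--Schwarz give
\[
 \Phi(Y)\ge\sum_i\psi(t_i)\min\{1,\rho_i\}\ge(1-\gamma)\Phi(X)\ge\Phi(X)/2.
\]
Hence $\cost_A(F_X)\le\OPT+O(\eps)$. The trial succeeds with probability
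$2^{-O((k/\eps)\log(1/\eps))}$, and Lemma~\ref{lem:trial} gives all claims of
the theorem.\qed

\section{Local Search for \texorpdfstring{$p>2$}{p > 2}}\label{sec:local}

Fix $p>2$ and a normalized instance. We describe a solution $F$ by its
orthogonal complement $U$, of dimension $d-k$. Its distance to a point $a$ is
\begin{equation}\label{eq:sup}
 \norm{P_Ua}=\sup_{0\ne z\in U}\frac{\ip az}{\norm z}.
\end{equation}

\subsection{Conditioning and smoothing}

We first cap the large singular values of $A$, so that local search takes
polynomially many steps. Let $\Lambda=\sqrt{2n/\eps}$.

\begin{lemma}[Capping singular values]\label{lem:cap}
One can compute an invertible matrix $R$ such that $A'=AR$ has
$\norm{A'}\le\Lambda$ and optimum at most $\OPT$. Moreover, if
$\cost_{A'}(U^\perp)\le2$, then
$\cost_A((RU)^\perp)\le(1-\eps)^{-p/2}\cost_{A'}(U^\perp)$.
\end{lemma}

\begin{proof}
Let $R$ be the symmetric matrix that multiplies each right singular vector of
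$A$ with singular value $\sigma>\Lambda$ by $\Lambda/\sigma$, and fixes the
orthogonal complement of these vectors. Then $\norm{A'}\le\Lambda$.
By~\eqref{eq:sup},
\[
 \norm{P_{RU}a_i}=\sup_{0\ne z\in U}\frac{\ip{Ra_i}{z}}{\norm{Rz}}.
\]
Since $\norm{Rz}\le\norm z$, this is at least $\norm{P_URa_i}$. Hence the
optimum does not increase. If $\cost_{A'}(U^\perp)\le2$, every unit $z\in U$ has
$\norm{A'z}^2\le n\norm{A'z}_p^2\le2n$. Its component along the capped
directions thus has squared norm at most $2n/\Lambda^2=\eps$. Therefore
$\norm{Rz}^2\ge1-\eps$, which gives the last claim.
\end{proof}

We replace $A$ by $A'$. From now on $\norm A\le\Lambda$ and $\OPT\le1$, and it
suffices to find a subspace of cost $\OPT+O(\eps)$. Put $\delta=\eps n^{-1/p}$
and
\[
 r_i(U)=\bigl(\norm{P_Ua_i}^2+\delta^2\bigr)^{1/2},\qquad
 \Psi(U)=\sum_ir_i(U)^p,\qquad
 \Psi_*=\min_{\dim U=d-k}\Psi(U).
\]
Then $\cost_A(U^\perp)\le\Psi(U)$ and
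$\Psi_*\le(\OPT^{1/p}+\eps)^p\le\OPT+O(\eps)$. In particular, we may assume
$\Psi_*+\eps\le2$.

\subsection{Approximate local minima}

Let $K$ be a subspace of dimension at most $d-k$. It will hold the normal
vectors guessed so far, and we search over $U\supseteq K$. For such a $U$, write
\[
 F=U^\perp,\qquad V=U\cap K^\perp,\qquad r_i=r_i(U),\qquad
 M=\sum_ir_i^{p-2}a_ia_i^\top.
\]
Thus $K^\perp=F\oplus V$. Let $u_1,u_2,\dots$ be an orthonormal eigenbasis for
the compression of $M$ to $V$, with eigenvalues $\alpha_1\ge\alpha_2\ge\cdots$.
Let $v_1,\dots,v_k$ be one for the compression to $F$, with eigenvalues
$\beta_1\ge\dots\ge\beta_k$. Set $\xi=\eps/(2pd^2)$.

\begin{lemma}[Local search]\label{lem:local}
Given $K$, one can find in time $\poly(nd/\eps)$ a subspace $U\supseteq K$ of
dimension $d-k$ such that, for all $j$ and $l$,
\begin{align}
 |u_j^\top Mv_l|&\le\xi,\label{eq:first}\\
 \alpha_j-\beta_l&\le(p-2)\sum_ir_i^{p-4}\ip{a_i}{u_j}^2\ip{a_i}{v_l}^2+\xi.\label{eq:second}
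\end{align}
\end{lemma}

\begin{proof}
Fix $j,l$, and put $x_i=\ip{a_i}{u_j}$ and $y_i=\ip{a_i}{v_l}$. Replacing $u_j$
by $u_j\cos t+v_l\sin t$ gives a subspace that contains $K$ and has value
\[
 g(t)=\sum_i\bigl(r_i^2-x_i^2+(x_i\cos t+y_i\sin t)^2\bigr)^{p/2}.
\]
Differentiation gives
\[
 g'(0)=p\,u_j^\top Mv_l,\qquad
 g''(0)=p(\beta_l-\alpha_j)+p(p-2)\sum_ir_i^{p-4}x_i^2y_i^2.
\]
Each base in the sum defining $g$ lies in $[\delta^2,\Lambda^2+\delta^2]$, and
its first three derivatives are $O(\Lambda^2)$. Hence $\Psi$, $|g''|$, and
$|g'''|$ are bounded everywhere by some $\Theta=\poly(n/\eps)\ge1$.

Let $t=\xi/(3\Theta)$ and start from any $U\supseteq K$. While a rotation by
$\pm t$, for some $j,l$, decreases $\Psi$ by at least $\Theta t^3$, perform it
and recompute $M$ and the bases. There are at most $t^{-3}$ moves. At
termination, Taylor's theorem gives, for all $j,l$ and both signs,
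\[
 \pm tg'(0)+\tfrac12t^2g''(0)\ge-\tfrac76\Theta t^3.
\]
Thus $g''(0)\ge-\frac73\Theta t\ge-\xi$ and $|g'(0)|\le2\Theta t\le\xi$. Dividing
by $p$ proves the lemma.
\end{proof}

\subsection{A poor local minimum locates a normal vector}

\begin{proposition}[Dichotomy]\label{prop:dichotomy}
There is a constant $c_1=c_1(p)>0$ with the following property. Let $U$ be given
by Lemma~\ref{lem:local}. Let $U^*\supseteq K$ have dimension $d-k$ and satisfy
$\Psi(U^*)\le\Psi_*+\eps$. Then at least one of the following holds.
\begin{enumerate}
 \item[(a)] $\Psi(U)\le\Psi(U^*)+p\eps$.
 \item[(b)] $V\ne\{0\}$, and $W=F\oplus\R u_1$ contains a unit vector
 $x\in U^*$ with
 \[
  \sum_ir_i(U^*)^{p-2}\ip{a_i}{x}^2\ge c_1\eps.
 \]
\end{enumerate}
\end{proposition}

\begin{proof}
Write $r_i^*=r_i(U^*)$, $\beta=\beta_k$, and $G=\sum_j(\alpha_j-\beta)_+$.
Sum~\eqref{eq:second}, with $l=k$, over all $j$ with $\alpha_j>\beta$. Since
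$\sum_j\ip{a_i}{u_j}^2\le r_i^2$, we get
\begin{equation}\label{eq:G}
 G\le(p-2)\sum_ir_i^{p-2}\ip{a_i}{v_k}^2+d\xi=(p-2)\beta+d\xi.
\end{equation}

We next compare $U$ with $U^*$. Regard $M$ as a form on $K^\perp$, and let $M_0$
be its block-diagonal part with respect to $F\oplus V$. By~\eqref{eq:first},
$\norm{M-M_0}\le d\xi$. The space $V^*=U^*\cap K^\perp$ has the same dimension
as $V$. The negative eigenvalues of $M_0-\beta I$ sum to
$-\sum_j(\beta-\alpha_j)_+$, so
\[
 \tr\bigl(M_0(P_V-P_{V^*})\bigr)=\tr\bigl((M_0-\beta I)(P_V-P_{V^*})\bigr)
 \le\sum_j(\alpha_j-\beta)+\sum_j(\beta-\alpha_j)_+=G.
\]
As $\tr(MP_V)=\tr(M_0P_V)$, it follows that
\[
 \sum_ir_i^{p-2}\bigl(r_i^2-(r_i^*)^2\bigr)=\tr\bigl(M(P_V-P_{V^*})\bigr)\le G+d^2\xi.
\]
Let $\varphi(\rho)=\rho^{p/2}-1-\frac p2(\rho-1)$. This function is nonnegative
on $[0,\infty)$ and strictly decreasing on $[0,1]$. Multiplying the last bound by
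$p/2$ and rearranging gives
\begin{equation}\label{eq:bregman}
 \Psi(U)-\Psi(U^*)+\sum_ir_i^p\,\varphi\bigl((r_i^*/r_i)^2\bigr)
 \le\tfrac p2(G+d^2\xi).
\end{equation}
If $G\le\eps$, this proves (a).

Assume $G>\eps$. Then $V\ne\{0\}$ and $\alpha_1>\beta$. Since $d\xi\le G/p$,
inequality~\eqref{eq:G} gives $\eps<G\le p\beta$. Because
$\dim W+\dim U^*=d+1$, there is a unit vector $x\in W\cap U^*$. It satisfies
\begin{equation}\label{eq:heavy}
 \sum_ir_i^{p-2}\ip{a_i}{x}^2=x^\top Mx\ge\beta-d\xi\ge\beta/2.
\end{equation}

It remains to replace the weights $r_i$ by $r_i^*$. We have
$\Psi(U^*)-\Psi(U)\le\eps$, so~\eqref{eq:bregman} yields
\[
 \sum_ir_i^p\,\varphi\bigl((r_i^*/r_i)^2\bigr)\le\eps+pG\le2p^2\beta.
\]
Choose $L\ge2$ with $L^2\varphi(1/4)\ge8p^2$, and let
$J=\{i:r_i^*\le r_i/L\}$. Since $x\in U^*$, we have $|\ip{a_i}{x}|\le r_i^*$.
Therefore
\[
 \sum_{i\in J}r_i^{p-2}\ip{a_i}{x}^2\le L^{-2}\sum_{i\in J}r_i^p
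 \le\frac{2p^2\beta}{L^2\varphi(1/4)}\le\frac\beta4.
\]
The rows outside $J$ thus contribute at least $\beta/4$ to~\eqref{eq:heavy}, and
on them $r_i^*>r_i/L$. This proves (b) with $c_1=L^{2-p}/(4p)$.
\end{proof}

\section{Guessing Normal Vectors for \texorpdfstring{$p>2$}{p > 2}}\label{sec:guess}

\subsection{The trial}

Let $c_2=2^{-p}c_1$ and $T=\lceil4/(c_2\eps)\rceil+1$. Choose
$\eta=\Theta_p(\eps^2)$ so that $\eta\le1/2$,
\begin{equation}\label{eq:eta}
 16\eta\le c_2\eps/2,\qquad\text{and}\qquad 8\eta T\le\eps/(p2^p).
\end{equation}
Start with $K=\{0\}$ and perform the following round $T$ times.
\begin{enumerate}
 \item Compute $U\supseteq K$ by Lemma~\ref{lem:local} and list $F=U^\perp$.
 Stop if $U=K$.
 \item With $W=F\oplus\R u_1$, let
 $\mathcal B=\{z\in W:\norm z\le1,\ \norm{Az}_p\le2\}$.
 \item Draw $\widehat x$ nearly uniformly from $2\mathcal B$, and set
 $K\gets K+\R\widehat x$.
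\end{enumerate}

The symmetric convex body $\mathcal B$ has dimension $k+1$ and lies between the
balls of radii $1/\Lambda$ and $1$ in $W$. Hit-and-run samples such a body
within total variation distance $\zeta$ of uniform in
$\poly(k,\Lambda,\log(1/\zeta))$ steps~\cite{LV06}. We take
$\zeta=\frac12(\eta/2)^{k+1}$. For $x\in\mathcal B$, the set $x+\eta\mathcal B$
lies in $2\mathcal B$. Comparing volumes,
\begin{equation}\label{eq:guess}
 \Pr[\widehat x\in x+\eta\mathcal B]\ge\tfrac12(\eta/2)^{k+1}.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:large}}

The analysis maintains a reference subspace $U^*\supseteq K$ of dimension $d-k$
with $\Psi(U^*)\le\Psi_*+\eps$. Initially it is a minimizer of $\Psi$. Progress
is measured by
\[
 \Pi(K,U^*)=\Bigl(\sum_i\bigl(r_i(U^*)^2+\norm{P_Ka_i}^2\bigr)^{p/2}\Bigr)^{1/p}.
\]
For every $K\subseteq U^*$ we have $0\le\Pi\le\sqrt2\,\Psi(U^*)^{1/p}\le2$.

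If alternative (a) of Proposition~\ref{prop:dichotomy} holds in some round, the
listed subspace has cost at most $\OPT+O(\eps)$ and the trial succeeds.
Otherwise take $x$ from (b). It is orthogonal to $K$, and it lies in
$\mathcal B$ because $\norm{Ax}_p\le\Psi(U^*)^{1/p}\le2$. Put $K'=K+\R x$.
Convexity of $t^{p/2}$ gives
\[
 \Pi(K',U^*)^p-\Pi(K,U^*)^p\ge\frac p2\sum_ir_i(U^*)^{p-2}\ip{a_i}{x}^2\ge\frac p2c_1\eps.
\]
Since both values of $\Pi$ are at most $2$,
\begin{equation}\label{eq:gain}
 \Pi(K',U^*)\ge\Pi(K,U^*)+c_2\eps.
\end{equation}

Call the guess \emph{good} if $e=\widehat x-x$ lies in $\eta\mathcal B$. In this
case let $S=I+ex^\top$. This map is invertible, fixes $K$ pointwise, and sends
$x$ to $\widehat x$. The algorithm's new subspace is therefore $SK'$, and we take
$SU^*\supseteq SK'$ as the new reference. For all vectors $z$ and $a$,
\[
 \bigl|\norm{Sz}-\norm z\bigr|\le\eta\norm z,\qquad
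 |\ip a{Sz}-\ip az|\le|\ip ae|\,\norm z.
\]
By~\eqref{eq:sup}, every subspace $Z\subseteq U^*$ satisfies
\[
 \bigl|\norm{P_{SZ}a_i}-\norm{P_Za_i}\bigr|\le2\eta\norm{P_Za_i}+2|\ip{a_i}{e}|.
\]
As a vector indexed by $i$, the right side has $\ell_p$ norm at most $8\eta$.
Apply this with $Z=U^*$ and $Z=K'$. By the triangle inequality, passing to the
new subspaces changes $\Psi(U^*)^{1/p}$ by at most $8\eta$, and changes $\Pi$ by
at most $16\eta$.

The second condition in~\eqref{eq:eta} now ensures that
$\Psi(U^*)\le\Psi_*+\eps$ persists through $T$ good guesses. The first condition
and~\eqref{eq:gain} show that each good guess raises $\Pi$ by at least
$c_2\eps/2$. Since $0\le\Pi\le2$, this happens fewer than $T$ times. Thus, if
every guess made before (a) first holds is good, the trial succeeds.
By~\eqref{eq:guess}, this has probability at least
\[
 \bigl(\tfrac12(\eta/2)^{k+1}\bigr)^T=2^{-O_p((k/\eps)\log(1/\eps))}.
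\]
Lemmas~\ref{lem:cap} and~\ref{lem:trial} complete the proof.\qed

\section{Projective Clustering}\label{sec:cluster}

We use the walk to find a near-optimal partition of the rows and then fit each
part separately. In this section $\OPT$ is the optimal clustering cost. Fix
optimal subspaces $F_1,\dots,F_s$, let $Q_c=I-P_{F_c}$, and assign row $i$ to a
nearest subspace $F_{c^*(i)}$, at distance $d_i$. We may assume $k,s\le n$.

Every point set contains at most $k$ points whose span has squared error at most
$k+1$ times the optimum~\cite{DRVW06}. Trying all $s$-tuples of such spans takes
$n^{O(sk)}\poly(d)$ time and gives a $\poly(n)$-approximation. It solves the
problem if $\OPT=0$. Otherwise, after $O(\log n)$ guesses of the scale, we may
assume $1/2\le\OPT\le1$.

\begin{lemma}[Initial states]\label{lem:states}
One can list $n^{O(sk)}$ states, one of which satisfies $X_c\preceq I$ and
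$\tau_{Q_c}(X_c)\le k$ for all $c$, and
$\sum_i(a_i^\top X_{c^*(i)}a_i)^{p/2}=O(1)$.
\end{lemma}

\begin{proof}
Let $w_i$ be the least number $2^jn^{-1/p}$, with $j\ge0$ an integer, that is at
least $2d_i$. It has $O(\log n)$ possible values, and $\sum_iw_i^p\le1+4^p$. Put
$b_i=a_i/w_i$. For an empty cluster take $X_c=I$. Otherwise choose a multiset
$\mathcal S$ of $4k$ indices from cluster $c$ that maximizes the determinant of
\[
 X_c^{-1}:=I+\sum_{j\in\mathcal S}b_jb_j^\top.
\]
There are $n^{O(sk)}$ possibilities for these indices and their scales. Since
$b_j^\top Q_cb_j\le1/4$, we have $\tau_{Q_c}(X_c)\le k$.

Fix $i$ in cluster $c$, and let $N=X_c^{-1}+b_ib_i^\top$. Deleting one of the
$4k+1$ rank-one terms $b_jb_j^\top$ multiplies $\det N$ by $1-b_j^\top N^{-1}b_j$.
By maximality, $b_i^\top N^{-1}b_i$ is the least of the $4k+1$ numbers
$b_j^\top N^{-1}b_j$. Using $I-N^{-1}\preceq I$ and $I-N^{-1}\preceq N-I$, their
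sum is
\[
 \tr(I-N^{-1})\le k+\tr(Q_c(N-I))\le k+(4k+1)/4.
\]
Hence $b_i^\top N^{-1}b_i\le1/2$. By the Sherman--Morrison formula,
$b_i^\top X_cb_i\le1$, that is, $a_i^\top X_ca_i\le w_i^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cluster}]
For any state, let $t_i=\min_ca_i^\top X_ca_i$, attained at $c(i)$, and let
$\Sigma=\sum_it_i^{p/2}$. From every listed state, run the walk with
$\pi_i=t_i^{p/2}/\Sigma$, $\gamma=\eps$, and $m=\max\{2,p\}$. Record the
partition $i\mapsto c(i)$ at each step.

For the state in Lemma~\ref{lem:states}, use the targets
$Y_c=(1-\eps^2)Q_c+\eps^2X_c$. Their total divergence from that state is
$O(sk\log(1/\eps))$ by Lemma~\ref{lem:target}. Minkowski's inequality gives
\[
 \sum_i(a_i^\top Y_{c^*(i)}a_i)^{p/2}\le\OPT+O(\eps).
\]
By Proposition~\ref{prop:walk}, the walk reaches an accurate state with
probability $2^{-O(sk\eps^{-2}\log(2s)\log(1/\eps))}$. At such a state,
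\begin{align*}
 \sum_i(a_i^\top Y_{c(i)}a_i)^{p/2}&\le\Sigma\sum_i\pi_i(1+z_i)^m\le(1+\eps)^m\Sigma,\\
 \sum_i(a_i^\top Y_{c^*(i)}a_i)^{p/2}&\ge\Sigma\sum_i\pi_i(1-z_i)_+^m\ge(1-m\eps)\Sigma.
\end{align*}
Since $Q_c\preceq Y_c/(1-\eps^2)$, these bounds imply
$\sum_i\dist(a_i,F_{c(i)})^p\le\OPT+O(\eps)$.

Repeat the walks enough times to obtain such a partition with probability
$9/10$. For every recorded partition, fit each part by Theorem~\ref{thm:small},
Theorem~\ref{thm:large}, or the SVD, amplified to failure probability
$1/(10s)$. The best resulting clustering has cost $\OPT+O(\eps)$ with
probability at least $4/5$, and the running time is as claimed.
\end{proof}

\section{The Lower Bound}\label{sec:lower}

The randomized Gap Exponential Time Hypothesis~\cite{Din16,MR17} states that,
for some $\gamma_0>0$, randomized algorithms need time $2^{\Omega(N)}$ to
distinguish satisfiable 3-CNF formulas with $N$ variables and $O(N)$ clauses
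from those in which every assignment violates a $\gamma_0$ fraction of the
clauses. The linear-size reductions of Papadimitriou and
Yannakakis~\cite{PY91} transfer this to Max-Cut. Thus there are constants $b$
and $0<\gamma<1$ for which the following problem needs time $2^{\Omega(N)}$.
Given a multigraph $([N],E)$ of maximum degree at most $b$ and an integer
$0\le t\le|E|-\gamma N$, distinguish between these cases.
\begin{itemize}
 \item \textsc{Yes}: some bipartition leaves at most $t$ edges uncut.
 \item \textsc{No}: every bipartition leaves at least $t+\gamma N$ edges uncut.
\end{itemize}
In each regime we build an instance with $k\le N$ and $n,d=O(N)$, whose entries
come from a fixed finite set of rationals. The optimum will differ by a constant
factor between the two cases, which proves Theorem~\ref{thm:lower}.

\subsection{The case \texorpdfstring{$p>2$}{p > 2}}

Let $d=N$ and $k=N-1$. The rows are the standard basis vectors $e_j$ and the
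vectors $w(e_i+e_j)$ for $ij\in E$, where $w>0$ is a small rational. For the
hyperplane $x^\perp$ with $\norm x^2=N$,
\[
 N^{p/2}\cost_A(x^\perp)=N+\sum_j\varphi(x_j^2)+w^p\sum_{ij\in E}|x_i+x_j|^p,
\]
where $\varphi\ge0$ is the function in~\eqref{eq:bregman}. In the \textsc{Yes}
case, a sign vector makes this at most $N+(2w)^pt$.

Choose $\zeta\in(0,1)$ with $(1-\zeta)^p\ge1-\gamma/b$, and then $w$ with
$b(2w)^p\le\varphi((1-\zeta)^2)$. In the \textsc{No} case, take any $x$ and let
$B=\{j:|x_j|<1-\zeta\}$. The signs of $x$ leave at least $t+\gamma N$ edges
uncut, and at most $b|B|$ edges meet $B$. So the displayed quantity is at least
\[
 N+|B|\,\varphi((1-\zeta)^2)+(2w)^p\bigl[(1-\gamma/b)(t+\gamma N)-b|B|\bigr]
 \ge N+(2w)^p(t+\gamma N/2),
\]
where we used $t+\gamma N\le bN/2$. This is a constant-factor gap.

\subsection{The case \texorpdfstring{$1\le p<2$}{1 <= p < 2}}

We first construct a planar gadget. For $0<\phi<\pi/4$, let
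$\ell_+=(\cos\phi,\sin\phi)^\top$ and $\ell_-=(\sin\phi,\cos\phi)^\top$. For
$2\times2$ matrices $0\preceq R\preceq I$, define
\[
 \mathcal L(R)=(\ell_+^\top R\ell_+)^{p/2}+(\ell_-^\top R\ell_-)^{p/2}-\tr R.
\]
Let $E_1=\diag(1,0)$ and $E_2=\diag(0,1)$.

\begin{lemma}[Two-state gadget]\label{lem:gadget}
For every $\zeta\in(0,1/2)$ there is a $\phi$, with $\ell_\pm$ rational, for
which $-\mu:=\min\mathcal L$ is negative and the following hold.
\begin{enumerate}
 \item[(i)] If $\mathcal L(R)<-\mu(1-\zeta/2)$, then $R$ is within $\zeta$ of
 $E_1$ or $E_2$.
 \item[(ii)] The minimum is attained by rank-one projectors $R_1$ and $R_2$
 within $\zeta$ of $E_1$ and $E_2$, respectively.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\mathcal L$ is concave and vanishes at $0$ and $I$. The projector
onto $\ell_+^\perp$ has value $\cos^p(2\phi)-1<0$. If $R$ has eigenvalues
$\lambda_1\ge\lambda_2$, then $R=(\lambda_1-\lambda_2)P+\lambda_2I$ for a
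rank-one projector $P$. Concavity gives
$\mathcal L(R)\ge(\lambda_1-\lambda_2)\mathcal L(P)$. So the minimum is negative
and is attained at a rank-one projector.

At $\phi=0$, we have $\mathcal L(P)=P_{11}^{p/2}+P_{22}^{p/2}-1>0$ for every
rank-one projector other than $E_1$ and $E_2$. By compactness, for all small
$\phi$, every such $P$ with $\mathcal L(P)\le0$ is within $\zeta/2$ of $E_1$ or
$E_2$. Choose such a $\phi$ corresponding to a rational point of the circle.
Under the hypothesis of (i), we have $\mathcal L(P)<0$ and
$\lambda_1-\lambda_2>1-\zeta/2$. Hence $\norm{R-P}\le\zeta/2$, which proves (i).
Exchanging the two coordinates preserves $\mathcal L$, which gives (ii).
\end{proof}

Let $d=2N$ and $k=N$, and denote the standard basis by
$e_1,f_1,\dots,e_N,f_N$. For each vertex $j$, include copies of $\ell_+$ and
$\ell_-$ in the plane spanned by $e_j$ and $f_j$. For each edge $ij$, include
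$w(e_i+f_j)$ and $w(f_i+e_j)$. For a $k$-dimensional $F$, let $Q=I-P_F$, and let
$Q_j$ be its $j$th diagonal $2\times2$ block. Since $\tr Q=N$, the vertex rows
cost
\[
 N+\sum_j\mathcal L(Q_j).
\]

If $Q_i,Q_j\in\{E_1,E_2\}$, the two rows of edge $ij$ together cost $2w^p$ when
$Q_i=Q_j$, and $2^{p/2}w^p$ otherwise. Suppose instead that each of the two
blocks is within $\zeta$ of $E_1$ or $E_2$. Then each of the four basis vectors
$z$ satisfies $\norm{Qz}\le\sqrt\zeta$ or $\norm{Qz-z}\le\sqrt\zeta$,
accordingly. The cost of the edge is therefore within $\nu w^p$ of its ideal
value, where $\nu=\nu(\zeta)\to0$ as $\zeta\to0$.

Put $g=2-2^{p/2}>0$. Choose $\zeta$ with $\nu b\le g\gamma/2$, then $\phi$ and
$\mu$ from Lemma~\ref{lem:gadget}, and finally a rational $w>0$ with
$2bw^p\le\mu\zeta/2$. In the \textsc{Yes} case, take $Q$ block diagonal, with
blocks $R_1$ or $R_2$ according to the bipartition. The cost is at most
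\[
 (1-\mu)N+w^p\bigl(2^{p/2}|E|+gt+\nu|E|\bigr).
\]
In the \textsc{No} case, take any $F$ and let
$B=\{j:\mathcal L(Q_j)\ge-\mu(1-\zeta/2)\}$. By Lemma~\ref{lem:gadget}(i), the
blocks outside $B$ define a bipartition, which we extend to $B$ arbitrarily.
Discarding the edges that meet $B$, the cost is at least
\[
 (1-\mu)N+\frac{\mu\zeta}2|B|
 +w^p\bigl(2^{p/2}|E|+g(t+\gamma N)-\nu|E|-2b|B|\bigr).
\]
The terms involving $|B|$ have a nonnegative sum, and $2\nu|E|\le g\gamma N/2$.
The two bounds thus differ by at least $w^pg\gamma N/2$, while the first is
$O(N)$. This completes the proof of Theorem~\ref{thm:lower}.\qed

\begin{thebibliography}{MMMO17}
\small
\bibitem[ABH26]{ABH26} P.~Anderson, A.~Bakshi, and S.~B. Hopkins. Entrywise
low-rank approximation and matrix $p\to q$ norms via global correlation
rounding. arXiv:2604.22699, 2026.
\bibitem[BBB+19]{BBB19} F.~Ban, V.~Bhattiprolu, K.~Bringmann, P.~Kolev, E.~Lee,
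and D.~P. Woodruff. A PTAS for $\ell_p$-low rank approximation. In \emph{SODA},
2019.
\bibitem[Bha26]{Bha26} V.~Bhattiprolu. Inapproximability of $L_1\to L_2$
subspace distortion. arXiv:2611.22531, 2026.
\bibitem[BM03]{BM03} S.~Burer and R.~D.~C. Monteiro. A nonlinear programming
algorithm for solving semidefinite programs via low-rank factorization.
\emph{Math. Program.}, 95, 2003.
\bibitem[BMP+25]{BMP25} A.~Bhaskara, S.~Mahabadi, M.~R. Pittu, A.~Vakilian, and
D.~P. Woodruff. Guessing efficiently for constrained subspace approximation. In
\emph{ICALP}, 2025.
\bibitem[CW15]{CW15} K.~L. Clarkson and D.~P. Woodruff. Input sparsity and
hardness for robust subspace approximation. In \emph{FOCS}, 2015.
\bibitem[Din16]{Din16} I.~Dinur. Mildly exponential reduction from gap 3SAT to
polynomial-gap label-cover. ECCC TR16-128, 2016.
\bibitem[DKJ+07]{DKJ07} J.~V. Davis, B.~Kulis, P.~Jain, S.~Sra, and I.~S.
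Dhillon. Information-theoretic metric learning. In \emph{ICML}, 2007.
\bibitem[DRVW06]{DRVW06} A.~Deshpande, L.~Rademacher, S.~Vempala, and G.~Wang.
Matrix approximation and projective clustering via volume sampling.
\emph{Theory Comput.}, 2, 2006.
\bibitem[DTV11]{DTV11} A.~Deshpande, M.~Tulsiani, and N.~K. Vishnoi. Algorithms
and hardness for subspace approximation. In \emph{SODA}, 2011.
\bibitem[DV07]{DV07} A.~Deshpande and K.~Varadarajan. Sampling-based dimension
reduction for subspace approximation. In \emph{STOC}, 2007.
\bibitem[FL11]{FL11} D.~Feldman and M.~Langberg. A unified framework for
approximating and clustering data. In \emph{STOC}, 2011.
\bibitem[FMSW10]{FMSW10} D.~Feldman, M.~Monemizadeh, C.~Sohler, and D.~P.
Woodruff. Coresets and sketches for high dimensional subspace approximation
problems. In \emph{SODA}, 2010.
\bibitem[GRSW12]{GRSW12} V.~Guruswami, P.~Raghavendra, R.~Saket, and Y.~Wu.
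Bypassing UGC from some optimal geometric inapproximability results. In
\emph{SODA}, 2012.
\bibitem[LM18]{LM18} G.~Lerman and T.~Maunu. Fast, robust and non-convex
subspace recovery. \emph{Inf. Inference}, 7, 2018.
\bibitem[LMW26]{LMW26} H.~Lin, V.~Mirrokni, and D.~P. Woodruff. Nearly optimal
strong coresets for $\ell_p$ subspace approximation. arXiv:2608.26047, 2026.
\bibitem[LV06]{LV06} L.~Lov\'asz and S.~Vempala. Hit-and-run from a corner.
\emph{SIAM J. Comput.}, 35, 2006.
\bibitem[LWW21]{LWW21} Y.~Li, R.~Wang, and D.~P. Woodruff. Tight bounds for the
subspace sketch problem with applications. \emph{SIAM J. Comput.}, 50, 2021.
\bibitem[MMMO17]{MMMO17} S.~Mei, T.~Misiakiewicz, A.~Montanari, and R.~I.
Oliveira. Solving SDPs for synchronization and MaxCut problems via the
Grothendieck inequality. In \emph{COLT}, 2017.
\bibitem[MR17]{MR17} P.~Manurangsi and P.~Raghavendra. A birthday repetition
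theorem and complexity of approximating dense CSPs. In \emph{ICALP}, 2017.
\bibitem[PY91]{PY91} C.~H. Papadimitriou and M.~Yannakakis. Optimization,
approximation, and complexity classes. \emph{J. Comput. System Sci.}, 43, 1991.
\bibitem[Sch99]{Sch99} U.~Sch\"oning. A probabilistic algorithm for $k$-SAT and
constraint satisfaction problems. In \emph{FOCS}, 1999.
\bibitem[SV12]{SV12} N.~D. Shyamalkumar and K.~Varadarajan. Efficient subspace
approximation algorithms. \emph{Discrete Comput. Geom.}, 47, 2012. Preliminary
version in \emph{SODA}, 2007.
\bibitem[SW18]{SW18} C.~Sohler and D.~P. Woodruff. Strong coresets for
$k$-median and subspace approximation: Goodbye dimension. In \emph{FOCS}, 2018.
\bibitem[VX12]{VX12} K.~Varadarajan and X.~Xiao. A near-linear algorithm for
projective clustering integer points. In \emph{SODA}, 2012.
\bibitem[WY25]{WY25} D.~P. Woodruff and T.~Yasuda. Root ridge leverage score
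sampling for $\ell_p$ subspace approximation. In \emph{FOCS}, 2025.
\end{thebibliography}

\end{document}
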